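\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{itheorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{innerctheorem}{Theorem}
\newenvironment{ctheorem}[1]
  {\renewcommand\theinnerctheorem{#1}\innerctheorem}
  {\endinnerctheorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\newcommand{\startproblem}{$\blacktriangleright$\,\,}

\begin{document}

\title[Point configurations of small degree]{Point configurations of small degree:\\ short proofs of the Nill--Padrol theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nill and Padrol proved that a $d$-dimensional point configuration of degree $\delta<d/3$ has a weak Cayley decomposition of length at least $d-3\delta+1$. We give a direct proof, which consists of one application of Carath\'eodory's theorem and a greedy pairing. It needs no Gale duality, no induction and no reduction to special configurations, and it also yields the version for Tverberg points.

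The same starting point, a smallest interior face, leads to a short proof of their classification of the configurations of degree~$1$.
\end{abstract}

\maketitle

\section{Introduction and motivation}

\subsection{Introduction}
We begin with two questions in which an easy implication asks for a partial converse.\smallskip

\startproblem Let $A$ be a finite set of points. If $m$ facets of $\conv(A)$ have pairwise disjoint complements in $A$, then any $m-1$ points of $A$ lie in a common facet.

\begin{problem}\label{prob:faces}
Suppose that any $m-1$ points of $A$ lie in a common facet. How many facets with pairwise disjoint complements must there be?
\end{problem}

\startproblem If a point $x$ lies in the convex hulls of $m$ disjoint subsets of a finite set $X$, then each closed halfspace containing $x$ contains at least $m$ points of $X$.

\begin{problem}\label{prob:depth}
Suppose that each closed halfspace containing $x$ contains at least $m$ points of $X$. How many disjoint subsets of $X$ have $x$ in their convex hull?
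\end{problem}

Guided by Ehrhart theory, Nill and Padrol \cite{NP} showed that the two questions are dual to each other and proved a lower bound for both. The statements in this note are theirs; our contribution is a simpler way to prove them.

This section presents the results and their background. Section~\ref{sec:vectors} translates the structure theorem into linear algebra, and Section~\ref{sec:proof} proves it. Section~\ref{sec:deg1}, which is not needed for the structure theorem, deals with degree~$1$.

\subsection{The main notions and results}
A \emph{$d$-dimensional point configuration} is a finite family $A$ of points, possibly repeated, that affinely spans $\RR^d$. The following notions come from \cite{NP}.

\begin{definition}
A subset of $A$ is an \emph{interior face} if no proper face of $\conv(A)$ contains it. The \emph{codegree} $\kappa$ of $A$ is the smallest size of an interior face, and the \emph{degree} of $A$ is $\delta=d+1-\kappa$.
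\end{definition}

An affine basis of an interior face is again an interior face, so $\delta$ is also the largest codimension of an interior face.

\begin{definition}
A \emph{weak Cayley decomposition} of $A$ of length $m$ is given by pairwise disjoint sets $A_1,\dots,A_m\subseteq A$, its \emph{factors}, such that each $A\setminus A_i$ consists of the points of $A$ in a proper face of $\conv(A)$. The factors need not cover $A$.
\end{definition}

An interior face meets every factor, so $m\le\kappa$. The main theorem goes in the opposite direction.

\begin{itheorem}[Nill--Padrol]\label{thm:main}
A $d$-dimensional point configuration of degree $\delta<d/3$ has a weak Cayley decomposition of length at least $d-3\delta+1$.
\end{itheorem}

For $\delta\le1$ there is a complete list. In it, prisms are understood up to projective equivalence, and $k=0$ is allowed.

\begin{itheorem}[Nill--Padrol]\label{thm:deg1}
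A $d$-dimensional point configuration $A$ has degree at most $1$ exactly when, after discarding repeated points, it is of one of these types:
\begin{enumerate}
\item\label{t:line} $d\le1$;
\item\label{t:polygon} $d\ge2$, and $A$ is a $(d-2)$-fold pyramid over a planar configuration whose points all lie on the boundary of their convex hull;
\item\label{t:prism} $d\ge3$, $\conv(A)$ is a $k$-fold pyramid over a prism over a simplex, and each point of $A$ is a vertex or lies on a vertical edge of the prism;
\item\label{t:simplex} $d\ge3$, $\conv(A)$ is a simplex, and $A$ lies on the edges through one of its vertices.
\end{enumerate}
\end{itheorem}

\subsection{Core and Tverberg points}
Let $X$ be an $r$-dimensional configuration of $n$ points. Its \emph{$m$-core} $\mathcal C_m(X)$ is the set of points $x$ that satisfy the hypothesis of Problem~\ref{prob:depth}. The set $\mathcal D_m(X)$ of \emph{Tverberg points of order $m$} consists of the points that lie in the convex hulls of $m$ disjoint subsets of $X$.

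\begin{ctheorem}{\ref{thm:main}$_{\mathrm T}$}[Nill--Padrol]\label{thm:tverberg}
If $3m>2(n-r)$, then $\mathcal C_m(X)\subseteq\mathcal D_{3m-2(n-r)}(X)$.
\end{ctheorem}

\subsection{The relation to earlier work}

\subsubsection{The original proofs}
The proof of Theorem~\ref{thm:main} in \cite{NP} takes place in the Gale dual; see also \cite[Theorem~7.31]{Padrol}. It reduces the problem to totally cyclic and pure configurations, shows that the dual degree is superadditive under restriction and contraction, classifies the case of degree~$0$, and then uses induction on the degree. For Theorem~\ref{thm:deg1} it adds a characterization of Lawrence polytopes, circuit elimination, and a second induction with perturbations of hyperplanes. We use none of these steps, and no result of \cite{NP}.

As noted in \cite{NP}, for points in convex position Theorem~\ref{thm:deg1} can also be derived from the classification of totally splittable polytopes by Herrmann and Joswig \cite{HJ}. B\"or\"oczky, Santos and Serra \cite{BSS} apply the theorem to sumsets.

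\subsubsection{Ehrhart theory}
The lattice counterparts of Theorems~\ref{thm:main} and~\ref{thm:deg1} are due to Haase, Nill and Payne \cite{HNP} and to Batyrev and Nill \cite{BN}, respectively. The closest precursor of our proof of Theorem~\ref{thm:main} is \cite[Section~2]{HNP}. It starts from an interior lattice point of smallest height, proves exchange inequalities for the coordinates of a simplex (Lemmas~2.4--2.6 there, the last by Carath\'eodory's theorem), and makes supports disjoint greedily (Proposition~2.7). Those coordinates can be negative on the polytope, and controlling this accounts for the quadratic term in their bound.

What makes our argument short is that a smallest interior face comes with coordinates that are nonnegative on all of $A$. Our last step is the classical bound for a vertex cover in terms of a maximal matching.

\section{Vector configurations and interior sets}\label{sec:vectors}

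\subsection{Notation}
Let $A$ be a finite family of vectors spanning a real vector space $E$ of dimension $d+1$. Call a linear functional $f$ on $E$ \emph{nonnegative} if $f(a)\ge0$ for all $a\in A$. Its \emph{support} is $\{a\in A: f(a)>0\}$. A set $S\subseteq A$ is \emph{interior} if the only nonnegative functional that vanishes on $S$ is zero. For instance, $A$ itself is interior. Let $\kappa$ be the smallest size of an interior set, and put $\delta=d+1-\kappa$.

We use two textbook facts about a finite subset $Y$ of a $k$-dimensional space \cite[Lecture~1]{Ziegler}.
\begin{itemize}
\item \emph{Separation.} If the cone generated by $Y$ is not the whole space, then some nonzero linear functional is nonnegative on $Y$. If $0\notin\conv(Y)$, then some linear functional is positive on $Y$.
\item \emph{Carath\'eodory's theorem.} Each vector in the cone generated by $Y$ is a nonnegative combination of at most $k$ elements of $Y$.
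\end{itemize}

\subsection{The main result for vector configurations}

\begin{ctheorem}{\ref{thm:main}$_{\mathrm V}$}\label{thm:vector}
There are at least $\kappa-2\delta=d+1-3\delta$ nonzero nonnegative functionals with pairwise disjoint supports.
\end{ctheorem}

To obtain Theorem~\ref{thm:main}, replace each point $a\in\RR^d$ by the vector $(a,1)\in\RR^{d+1}$. The zero sets of the nonzero nonnegative functionals are then the proper faces, including the empty one. So the interior sets are the interior faces, and disjoint supports are the factors of a weak Cayley decomposition.

\subsection{The relation with core and Tverberg points}
Theorem~\ref{thm:tverberg} follows from Theorem~\ref{thm:vector} by the duality observed in \cite{NP}. Let $v_1,\dots,v_n$ span $\RR^r$, and suppose that each closed linear halfspace contains at least $m$ of them. Put
\[L=\Big\{\lambda\in\RR^n:\sum\nolimits_i\lambda_iv_i=0\Big\},\]
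and let $A=(a_1,\dots,a_n)$ be the coordinate functions on $L$. They span $E=L^*$, which has dimension $n-r$, and the nonnegative functionals on $E$ are the $\lambda\in L$ with nonnegative entries.

If $\{a_i:i\in I\}$ is interior, then $0\notin\conv\{v_i:i\notin I\}$. Some closed linear halfspace then misses all $v_i$ with $i\notin I$, so $|I|\ge m$. Hence $\kappa\ge m$, and Theorem~\ref{thm:vector} gives at least $3\kappa-2(n-r)\ge3m-2(n-r)$ disjoint subfamilies of the $v_i$, each with $0$ in its convex hull. Taking for the $v_i$ the vectors from $x\in\mathcal C_m(X)$ to the points of $X$ proves Theorem~\ref{thm:tverberg}. Taking $n=r+d+1$ and $m=d+1-\delta$ gives the formulation in \cite{NP} for vector configurations of dual degree $\delta$.

\section{Weak Cayley decompositions}\label{sec:proof}

\subsection{A smallest interior set}\label{sec:smallest}
Fix an interior set $S$ of size $\kappa$. For $s\in S$, the set $S\setminus\{s\}$ is not interior, so a nonzero nonnegative functional $f_s$ vanishes on it. Since $S$ is interior, $f_s(s)>0$, and we scale so that $f_s(s)=1$. It follows that $S$ is linearly independent, that $E/\lin(S)$ has dimension $\delta$, and that
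\begin{equation}\label{eq:coordinates}
y=\sum_{s\in S}f_s(y)\,s\qquad\text{for all }y\in\lin(S).
\end{equation}
Let $A_s$ be the support of $f_s$, and note that $s\in A_s$.

\begin{lemma}\label{lem:transversal}
If $T\subseteq A$ meets $A_s$ for every $s\in S$, then $|T|\ge\kappa-\delta$.
\end{lemma}

\begin{proof}
The image of $A$ generates $E/\lin(S)$ as a cone, since otherwise separation would give a nonzero nonnegative functional vanishing on $S$. Apply Carath\'eodory's theorem to the image of $-\sum_{t\in T}t$. We get a set $R\subseteq A$ with $|R|\le\delta$ and numbers $\lambda_a\ge0$ such that
\[y=\sum_{t\in T}t+\sum_{a\in R}\lambda_a a\ \in\ \lin(S).\]
As $T$ meets every $A_s$, all the coefficients $f_s(y)$ in \eqref{eq:coordinates} are positive. A nonnegative functional that vanishes on $T\cup R$ vanishes at $y$, hence on $S$, and so it is zero. Thus $T\cup R$ is interior, and $|T|+\delta\ge\kappa$.
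\end{proof}

\subsection{The proof of Theorem~\ref{thm:vector}}

\begin{proof}
Start with the $\kappa$ sets $A_s$. As long as two of the remaining sets intersect, mark a common element and discard both sets. If this stops after $k$ rounds, then $\kappa-2k$ pairwise disjoint sets remain. Mark one element in each of them. The marked elements meet every $A_s$, and there are at most $k+(\kappa-2k)=\kappa-k$ of them. By Lemma~\ref{lem:transversal}, $k\le\delta$. So at least $\kappa-2\delta$ sets remain.
\end{proof}

Nill and Padrol conjecture that $d+1-3\delta$ can be improved to $d+1-2\delta$. We do not settle this. The count above shows that every matching in the intersection graph of the sets $A_s$ has at most $\delta$ edges. By K\H onig's theorem, the conjectured bound therefore holds whenever this graph is bipartite.

\section{Configurations of degree $1$}\label{sec:deg1}

In this section $A$ is a point configuration without repeated points, viewed in $\RR^{d+1}$ as before, so no two of its vectors are proportional. We keep $S$ and the $f_s$ from Section~\ref{sec:smallest}.

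\subsection{Small circuits}
A \emph{circuit} is a minimal linearly dependent subset of $A$. It carries a linear relation that is unique up to scaling.

\begin{lemma}\label{lem:circuits}
Suppose that $\delta\le1$.
\begin{enumerate}[(i)]
\item The relation of a circuit has at most two coefficients of each sign. In particular, a circuit has at most four elements.
\item $A\cap\lin(S)=S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Split a circuit $Z$ into $Z^+$ and $Z^-$ by signs. Choose a set $R$ of $d+2-|Z|$ points of $A$ such that $Z\cup R$ spans $\RR^{d+1}$. A nonnegative functional that vanishes on $Z^-$ vanishes on $Z^+$, so $Z^-\cup R$ is interior. Hence $d\le\kappa\le d+2-|Z^+|$. The same argument applies with the signs reversed.

(ii) Expand $a\in A\cap\lin(S)$ by \eqref{eq:coordinates}; the coefficients are nonnegative. If those of two elements of $S$ were positive, replacing these two by $a$ would give a smaller interior set. So $a$ is proportional, and hence equal, to an element of $S$.
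\end{proof}

\subsection{Concurrent lines}\label{sec:lines}
Suppose now that $\kappa=d$, so that $\lin(S)$ is a hyperplane. Fix a parallel affine hyperplane $H$ that misses the origin. By Lemma~\ref{lem:circuits}(ii), each $a\in A\setminus S$ has exactly one multiple in $H$, possibly a negative one. Let $W$ be the set of these multiples.

For $u,v\in H$, let $D(u,v)$ be the set of elements of $S$ that occur in the expansion of $u-v$. We think of it as the set of coordinates in which $u$ and $v$ differ. If $u\ne v$ are in $W$, then the two corresponding points of $A$ form a circuit with $D(u,v)$. Hence
\begin{equation}\label{eq:diameter}
|D(u,v)|\le2\qquad\text{for all }u,v\in W.
\end{equation}
Let $S'\subseteq S$ be the set of coordinates that are not constant on $W$.

Condition \eqref{eq:diameter} says that $W$ has Hamming diameter at most $2$. Sets of bounded Hamming diameter are a classical subject \cite{AK}, but this small case is easily done by hand.

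\begin{lemma}\label{lem:lines}
If $|S'|\ge3$, then there is a vector $o\notin\lin(S)$ such that each element of $A$ has the form $\alpha s+\beta o$ with $s\in S$ and $\alpha\ge0$. For each $t\in S'$, some element of $A$ has the form $\alpha t+\beta o$ with $\alpha\beta\ne0$.
\end{lemma}

\begin{proof}
If any two elements of $W$ differed in just one coordinate, it would always be the same coordinate. So there are $u,v\in W$ with $D(u,v)=\{s_1,s_2\}$, where $s_1\neq s_2$. Some $w\in W$ differs from both in a third coordinate $s_3$. Each of $s_1,s_2$ lies in $D(u,w)$ or in $D(v,w)$, so by \eqref{eq:diameter} we may assume that $D(u,w)=\{s_1,s_3\}$ and $D(v,w)=\{s_2,s_3\}$. Define $o\in H$ by taking the majority value of $u,v,w$ in each coordinate. Then
\[u=o+e_1,\qquad v=o+e_2,\qquad w=o+e_3,\]
where $e_i$ is a nonzero multiple of $s_i$.

Suppose that some $x\in W$ has $|D(o,x)|\ge2$. If $s_i\notin D(o,x)$, then $x$ differs from $o+e_i$ in at least three coordinates, against \eqref{eq:diameter}. So $D(o,x)$ contains $s_1,s_2,s_3$, and now \eqref{eq:diameter} forces $x=o+e_1+e_2+e_3$. The vectors $u,v,w,x$ are linearly independent, because their span contains $2o=u+v+w-x$ and hence $e_1,e_2,e_3$. The relation $u+x=v+w+2e_1$ thus gives a circuit with five elements, which is impossible. Therefore $|D(o,x)|\le1$ for all $x\in W$. This proves everything except that $\alpha\ge0$.

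Suppose that $a=\alpha s+\beta o\in A$ has $\alpha<0$. Then $\beta\ne0$, and after rescaling $o$ we have $o=a+|\alpha|s$. For $t\in S'\setminus\{s\}$, choose $b=\alpha't+\beta'o\in A$ with $\alpha'\beta'\ne0$. Then
\[\beta'a+\beta'|\alpha|s+\alpha't-b=0\]
is the relation of a circuit. The coefficients of $a$ and $s$ have the same sign, so by Lemma~\ref{lem:circuits}(i) those of $t$ and $b$ both have the other sign. A nonnegative functional that vanishes at $a$ and $s$ therefore vanishes at every such $t$. Hence $\{a,s\}\cup(S\setminus S')$ is interior. It has at most $d-1$ elements, a contradiction.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:deg1}}

\begin{proof}
Repeated points do not affect $\kappa$. Each listed type has $\kappa\ge d$. This is trivial for type~\eqref{t:line}. In type~\eqref{t:polygon}, an interior face contains all $d-2$ apices and at least two points of the base. The other two types have a weak Cayley decomposition of length $d$. In type~\eqref{t:prism}, the factors are the apices and the sets of points on the vertical edges. In type~\eqref{t:simplex}, they are the sets of points on the edges through the special vertex, with that vertex removed.

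Conversely, let $\kappa\ge d\ge2$. If $\kappa=d+1$, then $A=S$ by Lemma~\ref{lem:circuits}(ii), so $A$ is the vertex set of a simplex and has type~\eqref{t:polygon}. Assume then that $\kappa=d$, and use the notation of Section~\ref{sec:lines}.

If $|S'|\le2$, choose a two-element set $S''$ with $S'\subseteq S''\subseteq S$. All points of $A$ outside $S\setminus S''$ lie in the span of $S''$ and one element of $W$. So $A$ is a $(d-2)$-fold pyramid, with apices $S\setminus S''$, over a planar configuration. An interior point of the base would form an interior set of size $d-1$ with the apices. Hence $A$ has type~\eqref{t:polygon}.

If $|S'|\ge3$, then $d\ge3$ and Lemma~\ref{lem:lines} applies. If $A$ contains a multiple of $o$, we rescale $o$ so that $o\in A$. Multiplying the vectors of $A$ by positive numbers only changes the configuration projectively. So we may assume that each element other than $o$ has the form $s+\beta o$. For $s\in S$, let $s^-$ and $s^+$ be the elements of this form with the smallest and the largest $\beta$. They are distinct exactly when $s\in S'$, and the vectors $s^-$ form a basis together with $o$.

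If $o\in A$, then each element of $A$ lies in the cone generated by $o$ and one $s^-$, and $A$ has type~\eqref{t:simplex}. If $o\notin A$, then $A$ lies on the segments $[s^-,s^+]$. For each $s\in S'$, rescale this segment by a positive factor so that $s^+=s^-+o$. We obtain an iterated pyramid, with apices $S\setminus S'$, over the prism $\conv\{s^-:s\in S'\}+[0,o]$. All other points are on its vertical edges, so $A$ has type~\eqref{t:prism}.
\end{proof}

\end{document}
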